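\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=1pt}

\newcommand{\D}{\mathrm{d}}
\newcommand{\der}{\mathsf{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}

\title{Multiplicative Derivations via Frame Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A representation of a Lie groupoid or algebroid determines two
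VB-groupoids or VB-algebroids, one with trivial core and one with full
core. Esposito, Tortorella and Vitagliano proved that their
infinitesimal automorphisms are exactly the multiplicative sections of
the gauge VB-groupoid or VB-algebroid. We prove all four cases by one
short argument, which passes to the frame bundle and uses neither
coordinates nor duality. We also give a coordinate-free proof of their
algebraic description of the infinitesimal automorphisms of an
arbitrary VB-algebroid.
\end{abstract}

\tableofcontents

\section*{Introduction}

A vector field on a Lie groupoid or Lie algebroid $\G$ has a flow by
automorphisms precisely when it is a morphism $\G\to T\G$. This is a
theorem of Mackenzie and Xu \cite{MX}. For a vector bundle, the
infinitesimal symmetries are the derivations, and the role of the
tangent bundle is taken by the gauge algebroid. Esposito, Tortorella
and Vitagliano combined the two settings. They showed that the gauge
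algebroid of a trivial-core or full-core VB-groupoid/algebroid is again
a VB-groupoid/algebroid. Their main theorem is that \emph{a derivation
has a flow by automorphisms precisely when it is a morphism into this
object} \cite[Theorems 3.17--3.20]{ETV}.

The proof in \cite{ETV} starts from the theorem of Mackenzie and Xu and
then proceeds case by case. Trivial-core groupoids are handled through
the dual representation, and full-core groupoids through the duality of
VB-groupoids. For trivial-core algebroids, three de Rham differentials
are written in coordinates and both conditions are reduced to one
system of PDEs, in a long computation which is sketched. Full-core
algebroids need a second such computation. The gauge VB-groupoid and
the gauge VB-algebroid are constructed separately. Later work develops
the related deformation theory \cite{LV1,LV2} and applies the gauge
VB-groupoid \cite{MTV}, but we know of no other proof of the theorem.

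Our proof rests on one observation: \emph{the theorem is the theorem of
Mackenzie and Xu for the action groupoid/algebroid $\G\ltimes P$, where
$P$ is the frame bundle of the representation.} Derivations are the
$\GL_n$-invariant vector fields on $\G\ltimes P$, and the gauge
VB-groupoid/algebroid is $T(\G\ltimes P)/\GL_n$. So the construction of
the gauge object and the four cases of the theorem can be treated
together, and the only tool needed is an elementary description of the
morphisms between action groupoids/algebroids. We assume no
integrability, connectedness or completeness.

The use of principal bundles in this area is not new. Principal bundles
over Lie groupoids are studied in \cite{LTX}, and in rank one they are
a standard tool of Jacobi geometry \cite{BGG,VW}. Frame bundles of
general VB-groupoids appear in \cite{CG,O}. The closest work to ours is
that of Herrera-Carmona and Ortiz \cite{HO}, who obtain the Atiyah
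LA-groupoid of a principal $2$-bundle as a quotient and describe its
multiplicative sections. We claim no novelty for that device. Our
contribution is to show that, together with its algebroid version, it
yields the whole theorem of \cite{ETV}.

There are three sections. Section~\ref{sec:prel} collects standard
material and includes a proof of the theorem of Mackenzie and Xu.
Section~\ref{sec:main} constructs the gauge VB-groupoid/algebroid and
proves the main theorem (Theorem~\ref{thm:main}).
Section~\ref{sec:general} is a supplement, independent of
Section~\ref{sec:main}. It proves the other principal result of
\cite{ETV}, the description of the infinitesimal automorphisms of any
VB-algebroid by triples of derivations. No result of \cite{ETV} is
used in the proofs.

\section{Preliminaries}\label{sec:prel}

Our general reference is \cite{M}. Manifolds are Hausdorff (but see
Remark~\ref{rem:hausdorff}). The letter $\G$ stands for either a Lie
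groupoid $G\rightrightarrows M$ or a Lie algebroid $A\Rightarrow M$
with anchor $\rho$. The map $s:\G\to M$ is the source or the bundle
projection, and \emph{morphism} means morphism of Lie groupoids or of
Lie algebroids.

A vector bundle map $A\to A'$ is a morphism if and only if the
pull-back $\Omega(A')\to\Omega(A)$ commutes with the de Rham
differentials, where $\Omega(A)=\Gamma(\wedge^\bullet A^*)$ \cite{V}.
If every $a\in\Gamma(A)$ is related to some $a'\in\Gamma(A')$, this
says that $\rho(a)$ is related to $\rho'(a')$, and $[a,b]$ to
$[a',b']$ \cite{HM}.

A \emph{VB-groupoid/algebroid} is a Lie groupoid/algebroid with a
further vector bundle structure whose scalar multiplications are
morphisms. This is equivalent to the usual definition
\cite[Section 3]{BCH}. The basic example is $\pr:T\G\to\G$. The tangent
map of a morphism is a morphism.

\subsection{Actions}

An action of $\G$ on a surjective submersion $Y\to M$ is written
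$(g,y)\mapsto g.y$, for $(g,y)\in\G\times_MY=s^*Y$. For a groupoid
$g.y$ is a point of $Y$, and for an algebroid it is a vector in $T_yY$.
The action makes $\G\times_MY$ a Lie groupoid/algebroid $\G\ltimes Y$
over $Y$, with target/anchor $(g,y)\mapsto g.y$. In the groupoid case
the product is $(g,h.y)(h,y)=(gh,y)$. In the algebroid case the
pull-back of sections preserves brackets. Note that $\G=\G\ltimes M$.

Conversely, let $\mathcal H$ be a Lie groupoid/algebroid over $Y$, and
let $\pi:\mathcal H\to\G$ be a morphism such that
$(\pi,s):\mathcal H\to\G\times_MY$ is a diffeomorphism. Then the
target/anchor of $\mathcal H$ is an action, and $\mathcal H=\G\ltimes Y$
\cite{HM,M}. This applies to the tangent map of $\G\ltimes Y\to\G$.
Hence $T\G$ acts on $TY$, and
\begin{equation}\label{eq:Taction}
  T(\G\ltimes Y)=T\G\ltimes TY .
\end{equation}

Let $\G'$ act on $Y'$ and let $f:\G\to\G'$ be a smooth map. We call
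$\phi:Y\to Y'$ \emph{$f$-equivariant} if
\[
  \phi_*(g.y)=f(g).\phi(y),
\]
where $\phi_*$ means $\phi$ for groupoids and $\D\phi$ for algebroids.
We omit $f$ when it is the identity.

\begin{lemma}\label{lem:action}
Let $F:\G\ltimes Y\to\G'\ltimes Y'$ be a smooth map covering
$f:\G\to\G'$. Then $F$ is a morphism if and only if $f$ is a morphism
and $F=f\times\phi$ for an $f$-equivariant map $\phi:Y\to Y'$.
\end{lemma}

\begin{proof}
A morphism with base map $\phi$ satisfies $s\circ F=\phi\circ s$, that
is, $F=f\times\phi$. So we may assume that $F$ has this form.

For groupoids, $F$ respects targets exactly when $\phi$ is
$f$-equivariant. In that case $F$ respects products exactly when $f$
does, since every composable pair $(g,h)$ lifts to a composable pair
$((g,h.y),(h,y))$.

For algebroids, $F$ is a vector bundle map exactly when $f$ is. The
algebra $\Omega(A'\ltimes Y')$ is generated by $C^\infty(Y')$ and
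$\Omega(A')$. On $C^\infty(Y')$, the map $F^*$ commutes with the
differentials exactly when $\phi$ is $f$-equivariant. On $\Omega(A')$
it does so exactly when $f^*$ does, since
$\Omega(A)\to\Omega(A\ltimes Y)$ is an injective cochain map.
\end{proof}

\subsection{Derivations and frames}

A \emph{derivation} of a vector bundle $E\to M$ is a linear operator
$\Delta$ on $\Gamma(E)$ such that
$\Delta(fe)=\sigma(\Delta)(f)\,e+f\Delta e$ for a vector field
$\sigma(\Delta)$, its \emph{symbol}. Derivations are the sections of
the \emph{gauge algebroid} $\der E\to M$. They have two classical
geometric descriptions, both compatible with commutators.

First, they correspond to \emph{linear} vector fields $X_\Delta$ on
$E$. These are the vector fields whose flow consists of vector bundle
maps or, equivalently, which are vector bundle maps from $E\to M$ to
$TE\to TM$. The flow $\Phi_\varepsilon$ of $X_\Delta$ is defined on all
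fibers over the domain of the flow of $\sigma(\Delta)$, and
$\frac{d}{d\varepsilon}\Phi_\varepsilon^*e=\Phi_\varepsilon^*\Delta e$.
Writing $e^\uparrow$ for the vertical lift of $e\in\Gamma(E)$, one has
\cite[Section 2]{MX}
\begin{equation}\label{eq:linear}
  X_\Delta\circ e=\D e\circ\sigma(\Delta)-(\Delta e)^\uparrow\circ e,
  \qquad
  [X_\Delta,e^\uparrow]=(\Delta e)^\uparrow .
\end{equation}

Second, let $P\subset E^{\oplus n}$ be the principal $\GL_n$-bundle of
frames $u:\mathbb R^n\to E_x$. Then $\der E=TP/\GL_n$. The quotient map
$\kappa:TP\to\der E$ sends the velocity of a curve of frames
$u(\varepsilon)$ over a curve $\gamma(\varepsilon)$ to the operator
\begin{equation}\label{eq:kappa}
  e\longmapsto\frac{d}{d\varepsilon}\Big|_{0}\,
  u(0)\,u(\varepsilon)^{-1}e_{\gamma(\varepsilon)} .
\end{equation}
It restricts to isomorphisms $\kappa_u:T_uP\to\der_xE$, so that
\begin{equation}\label{eq:TP}
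  (\pr,\kappa):TP\longrightarrow P\times_M\der E
  \quad\text{is a diffeomorphism.}
\end{equation}
Thus derivations correspond to $\GL_n$-invariant vector fields on $P$,
via $\Delta^\fr(u)=\kappa_u^{-1}\Delta_x$. The flow of $\Delta^\fr$ is
$\Phi_\varepsilon^\fr$, where $\Phi^\fr(u):=\Phi\circ u$.

\subsection{Infinitesimal automorphisms}

By an \emph{open subalgebroid} we mean the restriction of a Lie
algebroid to an open subset of its base. A \emph{local automorphism} of
$\G$ is an isomorphism between two open subgroupoids/subalgebroids.

\begin{definition}[Infinitesimal automorphisms, multiplicative derivations]
A vector field on $\G$ is an \emph{infinitesimal automorphism} if its
flow consists of local automorphisms. An infinitesimal automorphism of
a VB-groupoid/algebroid $W\to\G$ is also required to be linear. A
derivation $\Delta$ of $W\to\G$ is \emph{multiplicative} if $X_\Delta$
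is an infinitesimal automorphism. A section of $W\to\G$ is
\emph{multiplicative} if it is a morphism. For algebroids one also says
\emph{IM} (infinitesimally multiplicative).
\end{definition}

For a derivation $D$ of the vector bundle underlying a Lie algebroid
$A$, put
\[
  \alpha_D(a)=\rho(Da)-[\sigma(D),\rho(a)],\qquad
  \beta_D(a,b)=D[a,b]-[Da,b]-[a,Db].
\]
Up to sign, these are the Lie derivatives of the anchor and of the
bracket along the flow of $X_D$. Therefore
\begin{equation}\label{eq:defects}
  X_D\text{ is an infinitesimal automorphism of }A
  \iff \alpha_D=0\text{ and }\beta_D=0 .
\end{equation}

The sections of $TA\to TM$ are generated by the sections $\D a$ and the
core sections $\widehat a:v\mapsto\D 0_A(v)+a^\uparrow$, for
$a\in\Gamma(A)$. The tangent algebroid is given by
\begin{equation}\label{eq:TA}
\begin{gathered}
  \rho_T(\D a)=X_{[\rho(a),-]},\qquad
  \rho_T(\widehat a)=\rho(a)^\uparrow,\\
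  [\D a,\D b]=\D[a,b],\qquad
  [\D a,\widehat b]=\widehat{[a,b]},\qquad
  [\widehat a,\widehat b]=0 .
\end{gathered}
\end{equation}

\begin{theorem}[{Mackenzie--Xu \cite[Sections 3 and 4]{MX}}]\label{thm:MX}
A vector field $X$ on $\G$ is an infinitesimal automorphism if and only
if $X:\G\to T\G$ is a morphism.
\end{theorem}

\begin{proof}
Let $\G=G$. If $X$ is a morphism with base map $X_0$, then the
structure maps of $G$ relate the vector fields $X_0$ on $M$, $X$ on
$G$, and $X\times X$ on composable pairs. So they take integral curves
to integral curves, and the flow $\Phi_\varepsilon$ consists of local
automorphisms. For the converse, differentiate
$\Phi_\varepsilon(gh)=\Phi_\varepsilon(g)\Phi_\varepsilon(h)$ at
$\varepsilon=0$.

Let $\G=A$. Either condition makes $X$ linear, say $X=X_D$ with
$\sigma(D)=X_0$. By \eqref{eq:linear}, each $a\in\Gamma(A)$ is
$X$-related to the section $a'=\D a-\widehat{Da}$ of $TA\to TM$. From
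\eqref{eq:TA}, and from \eqref{eq:linear} for the section $X_0$ of
$TM$, we get
\[
  \rho_T(a')\circ X_0=\D X_0\circ\rho(a)-\alpha_D(a)^\uparrow\circ X_0,
  \qquad
  [a',b']=[a,b]'+\widehat{\beta_D(a,b)} .
\]
So $X$ is a morphism if and only if $\alpha_D=0$ and $\beta_D=0$. Now
use \eqref{eq:defects}.
\end{proof}

\section{Multiplicative derivations in the trivial-core and full-core cases}
\label{sec:main}

\subsection{Representations and their automorphisms}

Let $E\to M$ be a representation of $\G$ of rank $n$. In the algebroid
case this is a flat $A$-connection $\nabla$, and $a\in\Gamma(A)$ acts
on $E$ by the vector field $X_{\nabla_a}$. The diagonal action on
$E^{\oplus n}$ restricts to an action on the frame bundle $P$, which
commutes with $\GL_n$. The vector bundle
\[
  E_\G:=s^*E=\G\times_ME\longrightarrow\G
\]
has frame bundle $\G\ltimes P$, and it carries two
VB-groupoid/algebroid structures.

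The \emph{trivial-core} structure is $\G\ltimes E$, with base $E$. The
\emph{full-core} structure is the semidirect product $\mathcal S$, with
base $M$. Its source and target, or its anchor, are those of $\G$, and
its product or bracket is
\begin{equation}\label{eq:semidirect}
  (g,e)(h,e')=(gh,\,h^{-1}.e+e'),\qquad
  [(a,e),(b,e')]=([a,b],\,\nabla_ae'-\nabla_be).
\end{equation}
Every VB-groupoid/algebroid with zero core is of the first kind, and
every one with zero side bundle is of the second kind \cite{GM1,GM2}.
In \cite{ETV} the full-core groupoid is written on $t^*E$, and the
theorem is stated through the isomorphism $s^*E\to t^*E$,
$(g,e)\mapsto(g,g.e)$. Formula \eqref{eq:semidirect} is their product
transported by this isomorphism.

\begin{lemma}\label{lem:auto}
Let $U,U'\subset\G$ be open, and let $\Phi:E_\G|_U\to E_\G|_{U'}$ be a
vector bundle isomorphism. The following are equivalent:
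\begin{enumerate}
\item $\Phi$ is a local automorphism of $\G\ltimes E$;
\item $\Phi$ is a local automorphism of $\mathcal S$;
\item $\Phi^\fr$ is a local automorphism of $\G\ltimes P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each condition forces $U$ and $U'$ to be open
subgroupoids/subalgebroids, so we assume that they are. Write
$\Phi(g,e)=(f(g),\Phi_ge)$. We show that each condition is equivalent
to
\begin{equation}\label{eq:star}
  f\text{ is a morphism, and }\Phi=f\times\phi
  \text{ for an $f$-equivariant map }\phi .
\end{equation}
For \textit{i.)} this is Lemma~\ref{lem:action}. For \textit{iii.)} it
is the same lemma, because $\Phi^\fr(g,u)=(f(g),\Phi_g\circ u)$ and $P$
is open and dense in $E^{\oplus n}$, with the diagonal action.

Consider \textit{ii.)} for groupoids. By \eqref{eq:semidirect}, with
$e=0$ and then with $e'=0$, the map $\Phi$ preserves the products over
a composable pair $(g,h)$ if and only if
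\begin{equation}\label{eq:pair}
  f(gh)=f(g)f(h),\qquad \Phi_{gh}=\Phi_h,\qquad
  \Phi_g(h.e')=f(h).\Phi_he'\quad(e'\in E_{s(h)}).
\end{equation}
The second identity holds for all pairs exactly when $\Phi_g$ depends
only on $s(g)$, and the third is then equivariance.

For algebroids, $\Phi$ is a vector bundle map of $A\oplus E\to M$
exactly when $f$ is a vector bundle map and $\Phi_a=\Phi_{0_{s(a)}}$,
so that $\Phi=f\times\phi$. By \eqref{eq:semidirect} it is then a
morphism exactly when $f$ is one and
$\phi^*(\nabla_ae)=\nabla_{f^*a}\,\phi^*e$. The last identity is
equivariance.
\end{proof}

\subsection{The gauge VB-groupoid/algebroid as a quotient}

By \eqref{eq:Taction}, the tangent bundle of the frame bundle of $E_\G$
is $T\G\ltimes TP$. Since $\GL_n$ acts on the second factor only,
\begin{equation}\label{eq:gauge}
  \der E_\G=(T\G\times_{TM}TP)/\GL_n=T\G\times_{TM}\der E ,
\end{equation}
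with quotient map $\id\times\kappa$.

\begin{proposition}\label{prop:gauge}
There is a unique action of $T\G$ on $\sigma:\der E\to TM$ for which
$\kappa:TP\to\der E$ is equivariant. It makes
$\der E_\G=T\G\ltimes\der E$ a VB-groupoid/algebroid over $\G$.
\end{proposition}

\begin{proof}
The group $\GL_n$ acts on $\G\ltimes P$ by automorphisms covering the
identity of $\G$, hence on $T\G\ltimes TP$ by automorphisms covering
the identity of $T\G$. By Lemma~\ref{lem:action}, the action of $T\G$
on $TP$ commutes with $\GL_n$, so it descends to $\der E$.

Multiplication by $\lambda\in\mathbb R$ in the tangent bundle
$T(\G\ltimes P)$ is a morphism. By Lemma~\ref{lem:action},
multiplication by $\lambda$ in $TP$ is equivariant with respect to
multiplication by $\lambda$ in $T\G$. The same then holds in $\der E$,
because $\kappa$ is linear, equivariant and onto. By the lemma again,
multiplication by $\lambda$ in $\der E_\G\to\G$ is a morphism.
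\end{proof}

\begin{remark}\label{rem:same}
This is the structure used in \cite[Propositions 3.10 and 3.13]{ETV},
where the action on $\der E$ is defined by explicit formulas. To
compare the two, first let $\G=G$. By \eqref{eq:kappa}, $\kappa$ sends
the velocity of $u(\varepsilon)$ to the velocity, in the sense of
\cite{ETV}, of the curve of isomorphisms
$\gamma_E(\varepsilon)=u(\varepsilon)u(0)^{-1}$. Acting on
$u(\varepsilon)$ by a curve $g(\varepsilon)$ replaces
$\gamma_E(\varepsilon)$ with
$g(\varepsilon)\gamma_E(\varepsilon)g(0)^{-1}$, which is their formula.

Now let $\G=A$. By \eqref{eq:TA} for $A\ltimes P$, the sections $\D a$
and $\widehat a$ act on $TP$ by $X_{[Z,-]}$ and $Z^\uparrow$, where
$Z=(\nabla_a)^\fr$. The map $\kappa$ is an isomorphism on fibers and
identifies invariant vector fields with derivations, preserving
commutators. So these two vector fields project to $X_{[\nabla_a,-]}$
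and $(\nabla_a)^\uparrow$, which are their formulas.
\end{remark}

\subsection{Multiplicative derivations and multiplicative sections}

\begin{theorem}[{\cite[Theorems 3.17--3.20]{ETV}}]\label{thm:main}
Let $E$ be a representation of a Lie groupoid or Lie algebroid $\G$,
and let $\Delta$ be a derivation of $E_\G\to\G$. The following are
equivalent:
\begin{enumerate}
\item $\Delta$ is a multiplicative derivation of the trivial-core
  VB-groupoid/algebroid $\G\ltimes E$;
\item $\Delta$ is a multiplicative derivation of the full-core
  VB-groupoid/algebroid $\mathcal S$;
\item $\Delta$ is a multiplicative section of $\der E_\G\to\G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:auto} to the flow of $X_\Delta$. It shows that
each of \textit{i.)} and \textit{ii.)} holds if and only if
$\Delta^\fr$ is an infinitesimal automorphism of $\G\ltimes P$. By
Theorem~\ref{thm:MX}, this means that $\Delta^\fr$ is a morphism. So we
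have to show that one of the maps
\[
  \Delta^\fr:\G\ltimes P\to T\G\ltimes TP,\qquad
  \Delta:\G\ltimes M\to T\G\ltimes\der E
\]
is a morphism if and only if the other is.

Both maps cover $X=\sigma(\Delta)$. By \eqref{eq:gauge}, if
$\Delta(g)=(X_g,\delta_g)$ then
$\Delta^\fr(g,u)=(X_g,\kappa_u^{-1}\delta_g)$. By
Lemma~\ref{lem:action}, if either map is a morphism, then $X$ is a
morphism and $\delta_g$ depends only on $s(g)$. Assume this. Then
$\Delta=X\times\delta$ and $\Delta^\fr=X\times\delta^\fr$ for a
derivation $\delta$ of $E$, and it remains to compare the two
equivariance conditions
\[
  \delta^\fr_*(g.u)=X_g.\delta^\fr(u)
  \qquad\text{and}\qquad
  \delta_*(g.x)=X_g.\delta(x),
\]
where $x=s(g)$ and $u\in P_x$. Both sides of the first equation are
mapped by $\pr_*$ to $g.u$: the left side because $\delta^\fr$ is a
section of $\pr$, and the right side because
$\pr:T(\G\ltimes P)\to\G\ltimes P$ is a morphism. By
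Proposition~\ref{prop:gauge}, they are mapped by $\kappa_*$ to the two
sides of the second equation. By \eqref{eq:TP}, the two equations are
equivalent.
\end{proof}

\begin{remark}\label{rem:hausdorff}
If $G$ is not Hausdorff, only germs of integral curves are unique. A
flow by automorphisms should then be understood as one that preserves
the product of each composable pair for all small $\varepsilon$. With
this reading Theorem~\ref{thm:MX} has the same proof. So does
Theorem~\ref{thm:main}, because over a fixed pair $(g,h)$ each of the
three products in Lemma~\ref{lem:auto} is preserved exactly when
\eqref{eq:pair} holds.
\end{remark}

\section{IM derivations of arbitrary VB-algebroids}\label{sec:general}

Let $(W\Rightarrow E;A\Rightarrow M)$ be a VB-algebroid with core $C$
and anchor $\tilde\rho$, and let $q:E\to M$ be the projection. We
recall some facts from \cite{GM1}. Each $\chi\in\Gamma(C)$ defines a
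core section $\widehat\chi$ of $W\to E$, and core sections commute. The
linear sections of $W\to E$ are the sections of a Lie algebroid
$\widehat A\Rightarrow M$, the \emph{fat algebroid}. There is an exact
sequence
\[
  0\longrightarrow\Hom(E,C)\longrightarrow\widehat A
  \longrightarrow A\longrightarrow0 ,
\]
in which $\varphi\otimes\chi$ becomes the linear section
$\varphi\widehat\chi$. Here $\varphi\in\Gamma(E^*)$ is viewed as a
function on $E$. The side and core representations $\psi^s,\psi^c$ of
$\widehat A$ and the core-anchor $\partial:C\to E$ are defined by
\begin{equation}\label{eq:fat}
  \tilde\rho(\tilde a)=X_{\psi^s_{\tilde a}},\qquad
  [\tilde a,\widehat\chi]=\widehat{\psi^c_{\tilde a}\chi},\qquad
  \tilde\rho(\widehat\chi)=(\partial\chi)^\uparrow .
\end{equation}

By definition, the IM derivations of $W\to A$ correspond to the
infinitesimal automorphisms of the VB-algebroid. Each of these is also
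linear on $W\to E$, so it equals $X_D$ for a derivation $D$ of
$W\to E$.

\begin{theorem}[{\cite[Theorem 2.24]{ETV}}]\label{thm:triples}
The formulas
\begin{equation}\label{eq:triple}
  D\tilde a=\Delta_{\widehat A}\tilde a,\qquad
  \sigma(D)=X_{\Delta_E},\qquad
  D\widehat\chi=\widehat{\Delta_C\chi}
\end{equation}
give a bijection between the infinitesimal automorphisms $X_D$ of the
VB-algebroid $W$ and the triples
$(\Delta_{\widehat A},\Delta_E,\Delta_C)$ of derivations of
$\widehat A$, $E$, $C$ which have a common symbol and satisfy:
\begin{enumerate}
\item $\Delta_{\widehat A}\Theta=\Delta_C\circ\Theta-\Theta\circ\Delta_E$
  for all $\Theta\in\Gamma(\Hom(E,C))$;
\item $\Delta_{\widehat A}$ is a derivation of the bracket of $\widehat A$;
\item $\partial\circ\Delta_C=\Delta_E\circ\partial$;
\item $[\Delta_E,\psi^s_{\tilde a}]=\psi^s_{\Delta_{\widehat A}\tilde a}$ and
  $[\Delta_C,\psi^c_{\tilde a}]=\psi^c_{\Delta_{\widehat A}\tilde a}$
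  for all $\tilde a\in\Gamma(\widehat A)$.
\end{enumerate}
\end{theorem}

In \cite{ETV} the necessity of these conditions is obtained by
evaluating on linear and core sections, as it is below, and sufficiency
is left to a check in coordinates. We replace that check with the
presentation of a double vector bundle as a quotient of a split one,
for which see \cite{CLS,MP}.

\begin{proof}
Consider the map of vector bundles over $E$
\[
  \mathrm{ev}:q^*(\widehat A\oplus C)\to W,\qquad
  (e,\tilde a,\chi)\mapsto\tilde a(e)+\widehat\chi(e).
\]
If $\mathrm{ev}(e,\tilde a,\chi)=0$, then $\tilde a$ projects to zero
in $A$. So the kernel consists of the elements $(e,\Theta,-\Theta e)$
with $\Theta\in\Hom(E,C)$, and it is spanned by the sections
\[
  k(\varphi,\chi)=q^*(\varphi\otimes\chi)-\varphi\,q^*\chi .
\]
Counting ranks, $\mathrm{ev}$ is onto. Note also that \textit{i.)} is
equivalent to
\begin{equation}\label{eq:leibniz}
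  \Delta_{\widehat A}(\varphi\otimes\chi)
  =X_{\Delta_E}(\varphi)\otimes\chi+\varphi\otimes\Delta_C\chi .
\end{equation}

Suppose that $X_D$ is linear on $W\to A$ too. Its flow then preserves
the double vector bundle, so it covers a linear flow on $E$ and
preserves linear and core sections. Hence \eqref{eq:triple} defines a
triple with a common symbol, and \eqref{eq:leibniz} is the Leibniz rule
for $D(\varphi\widehat\chi)$.

Conversely, take a triple with a common symbol which satisfies
\textit{i.)}. The product of its three flows on
$E\times_M\widehat A\times_MC$ is generated by a derivation $\bar D$ of
$q^*(\widehat A\oplus C)$. This derivation has symbol $X_{\Delta_E}$
and acts on pull-back sections as $\Delta_{\widehat A}\oplus\Delta_C$.
By \eqref{eq:leibniz},
\[
  \bar D\,k(\varphi,\chi)
  =k(X_{\Delta_E}(\varphi),\chi)+k(\varphi,\Delta_C\chi).
\]
So $\bar D$ descends to a derivation $D$ of $W\to E$, the only one
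satisfying \eqref{eq:triple}. The product flow commutes with
$(e,\tilde a,\chi)\mapsto(\lambda e,\tilde a,\lambda\chi)$, which
covers multiplication by $\lambda$ in $W\to A$. Hence $X_D$ is linear
on $W\to A$.

By \eqref{eq:defects}, it remains to decide when $\alpha_D$ and
$\beta_D$ vanish. The map $\alpha_D$ is $C^\infty(E)$-linear, and
$\beta_D$ is skew with
$\beta_D(w,fw')=f\beta_D(w,w')-\alpha_D(w)(f)\,w'$. So it suffices to
test them on linear and core sections. By \eqref{eq:linear},
\eqref{eq:fat} and \eqref{eq:triple},
\begin{align*}
  \alpha_D(\tilde a)
    &=X_{\psi^s_{\Delta_{\widehat A}\tilde a}-[\Delta_E,\psi^s_{\tilde a}]},
  &\alpha_D(\widehat\chi)
    &=(\partial\Delta_C\chi-\Delta_E\partial\chi)^\uparrow,\\
  \beta_D(\tilde a,\tilde b)
    &=\beta_{\Delta_{\widehat A}}(\tilde a,\tilde b),
  &\beta_D(\tilde a,\widehat\chi)
    &=\big([\Delta_C,\psi^c_{\tilde a}]\chi
      -\psi^c_{\Delta_{\widehat A}\tilde a}\chi\big)^{\wedge},
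\end{align*}
and $\beta_D$ is zero on two core sections. These expressions vanish
exactly when \textit{ii.)}--\textit{iv.)} hold.
\end{proof}

\end{document}
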